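\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{{\textit{Remark}}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ms}{\mathcal{M}^{\mathrm{sep}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\gr}{gr}
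\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The locus $\mu>0$]{On the codimension of the locus of positive $\mu$-invariant for elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider elliptic curves with minimal discriminant of degree $12n$ over function fields of genus $g$ and characteristic $p>3$. Lai, Longhi, Suzuki, Tan and Trihan proved that the $\mu$-invariant for the unramified $\Z_p$-extension vanishes on a dense open subset of their moduli. We determine the codimension of the complement. There is an absolute constant $c$ such that it is exactly $5n+g$, in a moduli space of dimension $10n+2g-2$, whenever $p\ge c$ and $n\ge\max(2,cg)$. Over a rational function field of characteristic $p\ge c$ it is therefore $5n$ for every $n\ge2$. For all $p>3$ and $n\ge 2g+2$ it lies between $9n/2$ and $5n+g$.
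\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finitely generated torsion module over $\Z_p[[t]]$ has a characteristic power series, and its $\mu$-invariant measures the power of $p$ dividing this series. For class groups in cyclotomic $\Z_p$-extensions, Iwasawa conjectured that $\mu$ is always zero. For Selmer groups of elliptic curves it can be positive, as Mazur observed, and one would like to know how exceptional this is. Over function fields elliptic curves move in algebraic families, so the question becomes one of dimension.

\subsection{The setting: elliptic curves over function fields}
Let $K$ be a global function field of characteristic $p$ and genus $g$, and let $E/K$ be an elliptic curve with minimal discriminant of degree $12n$. The dual Selmer group of $E$ over the unramified $\Z_p$-extension is a torsion module \cite{OT09}. We normalize its $\mu$-invariant as in \cite{LLSTT}, where, following suggestions of Ulmer, it is identified with the dimension of the Tate-Shafarevich scheme and computed from Frobenius slopes.

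\subsubsection{Generic vanishing}
Let $C$ be the curve over $\bar\F_p$ attached to $K$ and let $X(n,C)$ be the moduli space of such elliptic curves. For $p>3$ and $n>(g-1)/2$, the locus $\mu=0$ is open and dense in $X(n,C)$ by \cite[Theorem 6.3.1]{LLSTT}. This is used in \cite{TTT26} to show that a hypothesis in the proof of an Iwasawa main conjecture holds generically. The argument in \cite{LLSTT} combines semicontinuity with an isotrivial example, so it bounds the codimension of the locus $\mu>0$ from below by $1$.

\subsubsection{K3 surfaces}
When $g=0$ and $n=2$, the elliptic surface of $E$ is a K3 surface, and $\mu>0$ means that it is supersingular. Here the expected answer, codimension $10$, comes from the height stratification of Artin \cite{Art74b}, whose tangent spaces were described by van der Geer-Katsura \cite{GK00} and Ogus \cite{Ogu01}. That theory uses that there is a single regular $2$-form up to scalars and that it has no zeros. Both properties fail for $n>2$.

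\subsection{Results and contents}
Our main result is Theorem \ref{t:main}. Let $\M$ be the moduli stack of pairs $(C,E)$, which has dimension $10n+2g-2$. There is an absolute constant $c$ such that
\[
\operatorname{codim}(\{\mu>0\},\M)=5n+g\qquad\text{for }p\ge c,\quad n\ge\max(2,cg).
\]
The same value holds in $X(n,C)$ for $C=\PP^1$ and for general $C$ (Corollary \ref{c:fixed}). We have not computed $c$. For $3<p<c$ we do not obtain the exact value, only the bounds $9n/2$ and $5n+g$.

In Chapter \ref{s:mu} we show that $\mu>0$ forces a regular $2$-form $\omega$ into a horizontal isotropic subspace of de Rham cohomology. This construction is modeled on \cite{GK00,Ogu01}, and the accompanying parity lemma on Ogus's use of the crystalline discriminant \cite{Ogu79}. Chapter \ref{s:locus} states the theorem, bounds the codimension from above by the purity theorem of de Jong-Oort and Yang \cite{Yan11}, and deals with constant and inseparable $j$-invariants.

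In Chapter \ref{s:tangent} we use the critical values of $j$ as coordinates. They diagonalize the derivative of the period map, as Shepherd-Barron \cite{SB20} found over the complex numbers. The tangent space of the locus $\mu>0$ is isotropic for a diagonal form, which degenerates at the zeros of $\omega$. This gives the bound $9n/2$.

Chapter \ref{s:exact} closes the gap. On a component of excess dimension, a linear Kneser theorem splits the critical points into blocks. A Wronskian shows that most blocks are pairs, and Castelnuovo's lemma shows that the pairs are orbits of an involution of $C$. The involution then leads to a contradiction. Chapter \ref{s:ex} shows that the locus is non-empty.

\subsection{Notation}
Let $p>3$, $k=\bar\F_p$, $g\ge0$ and $n\ge2g+2$. Put
\[
a=n+g-1,\qquad d=n+2g-2,\qquad h=10n+2g-2.
\]
Let $\M=\M_{g,n}$ be the $k$-stack of smooth projective curves $C$ of genus $g$ with a minimal Weierstrass model $y^2=x^3+Ax+B$. Here $A\in\coh^0(L^4)$ and $B\in\coh^0(L^6)$ for a line bundle $L$ of degree $n$. The stack $\M$ has dimension $h$ and is smooth over the stack of curves. The coarse space of its fiber at $C$ is $X(n,C)$. Let $\cZ\subset\M$ be the locus $\mu>0$.

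Let $S$ be the minimal elliptic surface. Its regular $2$-forms are the sections of $L\otimes\Omega_C$, which has degree $d$. They form a space of dimension $a$, and $b_2(S)=2a+h+2$. Put
\[
\Delta=4A^3+27B^2,\qquad \kappa=2A\,\dd B-3B\,\dd A\in\coh^0(L^{10}\otimes\Omega_C).
\]
Then
\begin{equation}\label{e:ident}
3\Delta\,\dd A-A\,\dd\Delta=-27B\kappa,\qquad 2\Delta\,\dd B-B\,\dd\Delta=4A^2\kappa .
\end{equation}
Let $\Ms$ be the open locus where $\kappa\neq0$, that is, $\dd j\ne0$. There we write $e_z=\ord_z\kappa$, and $e(I)=\sum_{z\in I}e_z$ for a set $I$ of points. Thus $e(C)=h$. Isotropic always means totally isotropic.

\section{The $\mu$-invariant for elliptic surfaces}\label{s:mu}

\subsection{Slopes}
For an $F$-crystal put $\theta=\sum_{\lambda<1}(1-\lambda)$, summing over the slopes with multiplicity. At a geometric point of $\M$, with $\mu$ defined as in \cite[\S6.2]{LLSTT}, the formula of Milne and Crew reads
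\begin{equation}\label{e:mu}
0\le\mu=a-\theta\bigl(\coh^2_{\mathrm{cris}}(S)\bigr);
\end{equation}
see \cite[\S3.4 and Theorem 5.1.1]{LLSTT}. Families of rational double points over a complete local base have a simultaneous resolution after a finite surjective base change \cite{Art74a}. So Grothendieck's specialization theorem for Newton polygons shows that $\cZ$ is closed.

\begin{lemma}\label{l:MO}
If $\dd j\ne0$, the crystalline cohomology of $S$ is torsion-free and its Hodge spectral sequence degenerates.
\end{lemma}
\begin{proof}
The Kodaira-Spencer class of the generic fiber is non-zero, so a regular $1$-form on $S$ comes from a rational form on $C$. Restricting to the zero section shows that this form is regular. Hence $h^{1,0}=h^{0,1}=g=b_1/2$. By duality and the Euler characteristic, the Hodge numbers add up to the Betti numbers in every degree.
\end{proof}

\subsection{An isotropic subspace}\label{su:iso}
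Let $X$ be a smooth projective surface over a field $F\supset k$ satisfying, over $\bar F$, the conclusion of Lemma \ref{l:MO}. Let $H$ be a summand of $\coh^2_{\mathrm{dR}}(X/F)$ cut out by a rational central idempotent of a group of automorphisms of order prime to $p$. For $X=S$ we always take the $(-1)$-eigenspace of $[-1]$. It contains all regular $2$-forms and has the same $\theta$ as $\coh^2$, and its middle Hodge number is at most $h$.

The space $H$ carries the cup product, the Gauss-Manin connection $\nabla$, the Hodge filtration $\Fil^2\subset\Fil^1=(\Fil^2)^\perp$ with graded pieces $\gr^i$, and the conjugate filtration $\Con_0\subset\Con_1=\Con_0^\perp$. The $p$-linear maps $\mathrm C^{-1}\colon\gr^i\to\Con_i/\Con_{i-1}$ send bases to bases and respect the pairings. The conjugate filtration is horizontal, and so are the elements $\mathrm C^{-1}(x)$ \cite[Theorem 5.10]{Kat70}.

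For $\Lambda\subset\gr^1$, let $M(\Lambda)\subset\Con_1$ be the preimage of the span of $\mathrm C^{-1}\Lambda$. It is horizontal, and it is isotropic if $\Lambda$ is. Put $\Lambda_0=0$ and let $\Lambda_{i+1}$ be the image of $M(\Lambda_i)\cap\Fil^1$ in $\gr^1$. This is an increasing sequence of isotropic subspaces.

\begin{definition}
Put $\Lambda=\bigcup_i\Lambda_i$, $M=M(\Lambda)$ and $W=M\cap\Fil^2$.
\end{definition}

Thus $M$ is horizontal, isotropic and stable under the automorphisms preserving $H$, and $(M\cap\Fil^1)/W=\Lambda$. Its formation commutes with field extensions.

\begin{proposition}\label{p:W}
Let $\bH$ be the crystal over $\bar F$ lifting $H$. If $\theta(\bH)<\dim\gr^0$, then $W\neq0$.
\end{proposition}
\begin{proof}
Assume $F=\bar F$, and let $\psi$ be the Frobenius divided by $p$. By Mazur's theorem \cite[Theorem 8.26]{BO78}, $\Fil^i$ is the reduction of $\bH\cap\psi^{-1}(p^{i-1}\bH)$, and $p^{1-i}\psi$ induces $\mathrm C^{-1}$. Put $\bH'=\bH\cap\psi^{-1}\bH$ and $\bH_i=\sum_{0\le l\le i}\psi^l\bH$. Comparison with a Dieudonn\'e-Manin lattice shows that $\bH_i/\bH$ has length $i\theta+O(1)$. So one of the surjections $\psi^i\colon\bH/\bH'\to\bH_i/\bH_{i-1}$ is not injective.

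Take the least such $i$ and a relation $\sum_{l\le i}\psi^lx_l=0$ with $x_l\in\bH$ and $x_i\notin\bH'$. Define $y_i=px_i$ and $y_{l-1}=px_{l-1}+\psi y_l$, so that $y_0=0$. We have $y_i\in\bH'$. If $1\le l<i$ and $y_{l+1}\in\bH'$, then $y_l\in\bH$ and $\psi^ly_l\in\bH_{l-1}$, so $y_l\in\bH'$ by minimality. Hence all reductions $\bar y_l$ lie in $\Fil^1$.

Now $\bar y_{i-1}$ is a non-zero element of $\Con_0$, and descending induction gives $\bar y_l\in M$ for all $l$. Choose $l$ with $\bar y_l\ne0$ and $\bar y_{l-1}=0$. Then $\psi y_l\in p\bH$, so $\bar y_l\in W$.
\end{proof}

\begin{lemma}\label{l:parity}
Let $X=S$, with $\dd j\ne0$ and all fibers irreducible. If $\dim\Lambda=h/2$, then $\dim W$ is even.
\end{lemma}
\begin{proof}
Assume $F=\bar F$. The smooth Weierstrass surface $S$ lifts to the Witt vectors. In characteristic zero, the orthogonal complement of the section and the fiber is unimodular of signature $(2a,h)$, so it has determinant $1$. By the crystalline comparison theorem \cite{Fal89}, $\det\bH$ has a $\psi$-fixed generator of square $1$.

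To a Lagrangian $N\subset H$ attach $o(N)=\bigwedge_i(x_i\wedge x_i^*)\in\det H$, where $(x_i)$ is a basis of $N$ and $(x_i^*)$ is the dual basis of $H/N$. It has square $1$, because $a+h/2$ is even, so it is fixed by $\psi$. For two Lagrangians one has $o(N')=(-1)^{\dim N/(N\cap N')}o(N)$.

Let $M'\subset\Fil^1$ be the preimage of $\Lambda$. The maps $\mathrm C^{-1}$ induce $\psi$ on $\det H$. They carry $\gr^0\oplus\Lambda$ to the graded space of $M$, whereas $M'$ has graded space $\gr^2\oplus\Lambda$. Hence $o(M)=(-1)^a\psi\,o(M')=(-1)^ao(M')$. Since $M\cap M'=M\cap\Fil^1$ has codimension $a-\dim W$ in $M$, the lemma follows.
\end{proof}

\section{The locus $\mu>0$}\label{s:locus}

\subsection{Statement}

\begin{theorem}\label{t:main}
Let $p>3$ and $n\ge2g+2$.
\begin{enumerate}
\item[(a)] The locus $\cZ\cap\Ms$ has a point over every curve $C/k$, and each of its components has codimension at most $5n+g$. Moreover $\operatorname{codim}\cZ\ge9n/2$.
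\item[(b)] There is an absolute constant $c$ such that, if $p\ge c$ and $n\ge cg$, then $\operatorname{codim}\cZ=5n+g$. In particular $\cZ\cap\Ms$ is then of pure dimension $5n+g-2$.
\end{enumerate}
\end{theorem}

The theorem on fiber dimensions gives the following consequence.

\begin{corollary}\label{c:fixed}
Under the hypotheses of \textup{(b)}, the locus $\mu>0$ has codimension exactly $5n+g$ in $X(n,C)$ if $C=\PP^1$ or $C$ is general. For every $C$ its codimension lies between $5n+g-\dim M_g$ and $5n+g$, where $M_g$ is the coarse moduli space of curves.
\end{corollary}

\subsection{Local deformations}\label{su:def}
Deformations of a point of $\M$ are governed by the map from the Atiyah bundle of $L$ to $L^4\oplus L^6$ given by differentiating $(A,B)$. Its determinant is $\kappa$ up to a constant. At $x\in\Ms(k)$ it is injective, with cokernel of length $e_z$ at $z$. So the deformations of the Weierstrass model over the formal disc at $z$, modulo changes of coordinate, form a smooth formal scheme $\Def_z$ of dimension $e_z$. Comparing tangent spaces gives
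\begin{equation}\label{e:prod}
\hat\M_x\cong\prod_z\Def_z .
\end{equation}

Call a zero $z$ of $\kappa$ \emph{moving} if $e_z\le2$ and $AB\Delta$ does not vanish at $z$, and \emph{frozen} otherwise. Put $J=B^2/A^3$ and $\epsilon_z=1+\ord_z(\dd J/J)=e_z+1-\ord_z(AB)$. Inspecting the nine possible pairs of orders of $A$ and $B$ shows that
\begin{equation}\label{e:small}
1\le\ord_z(AB)\le3\ \Longrightarrow\ p\nmid\ord_zJ .
\end{equation}

\begin{lemma}\label{l:param}
Let $x$ be a general closed point of an integral substack of $\Ms$. Let $\pi_z$ be the dimension of the image in $\Def_z$ of its germ at $x$. Then $\pi_z\le\lceil\epsilon_z/p\rceil$. If $z$ is frozen, then $\pi_z\le2e_z/5$.
\end{lemma}
\begin{proof}
The number of distinct zeros of $AB\Delta\kappa$ is constant near $x$. So it suffices to bound the tangent space of deformations with a marked section $u=0$ along which $A,B,\Delta,\kappa$ keep their orders. Up to rescaling $L$, such a first order deformation is determined by $\gamma=\delta J/J\in k[[u]]$. Coordinate changes fixing $u=0$ account for the ideal $(u^{\epsilon_z})$. The condition on $\kappa$ is $u\gamma'\in(u^{\epsilon_z})$. This leaves the span of the $u^i$ with $i<\epsilon_z$ and $p\mid i$, which proves the first bound. The second follows when $e_z\ge3$.

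Let $z$ be frozen with $e_z\le2$. If $AB$ vanishes at $z$, then $\epsilon_z=0$ by \eqref{e:small}. Otherwise $\Delta(z)=0$, which forces $\gamma(0)=0$. In both cases $\pi_z=0$.
\end{proof}

\subsection{Purity}

\begin{proposition}\label{p:pure}
Every component of $\cZ\cap\Ms$ has codimension at most $h/2+1=5n+g$.
\end{proposition}
\begin{proof}
By \eqref{e:prod}, $\hat\M_x$ is smooth over the deformation space of the singularities of the Weierstrass surface. By \cite{Art74a}, its spectrum has a finite regular cover $Y_0$ carrying a simultaneous resolution. By Lemma \ref{l:MO}, $\coh^2_{\mathrm{cris}}$ is a locally free $F$-crystal on $Y_0$.

By \eqref{e:mu}, its Newton polygons lie on or above the line through the points $Q_l=(a+l,l)$, and they touch it exactly when $\mu=0$. The abscissa of the first contact is the number of slopes less than $1$. The slopes are symmetric about $1$, which occurs at least twice. So the first contact is some $Q_l$ with $0\le l\le h/2$.

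Define $Y_{l+1}\subset Y_l$ as the closed set where the polygon misses $Q_l$. On $Y_l\setminus Y_{l+1}$ the point $Q_l$ is a break point. Now \cite[Theorem 1.1]{Yan11} says that, over a noetherian local scheme of dimension at least $2$, a break point common to all non-closed points is also one at the closed point. So each step raises the codimension of a component by at most one. Finally, $Y_{h/2+1}$ is the preimage of $\cZ$.
\end{proof}

\subsection{Constant and inseparable $j$-invariants}

\begin{proposition}\label{p:insep}
We have $\dim(\cZ\setminus\Ms)\le5n+g-2$.
\end{proposition}
\begin{proof}
Suppose first that $j$ is non-constant and inseparable. By \eqref{e:small}, the set $I$ of zeros of $AB$ has at most $10n/4$ elements. After an inseparable base change, an irreducible family of such curves is generically an iterated Frobenius twist of a family with separable $j$ and the same set $I$. Apply \eqref{e:prod} and Lemma \ref{l:param}, which hold for any $n$, to the latter family. As $\sum_z(\epsilon_z-1)=2g-2$, the dimension is at most $2g-2+|I|\le2g-2+5n/2$.

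Curves with constant $j\ne0$ depend on at most $4n+3g-3$ parameters. So let $A=0$. If $p\equiv1\pmod3$, then $\mu=0$ by \cite[Theorem 1.8 (1)]{OT09}. Assume $p\equiv-1\pmod6$, and let $D$ be the reduced divisor of zeros of $B$. The curve is determined by $(C,D)$ up to finitely many choices. We may therefore assume $\deg D>3n$, so that the cover $C'\colon w^6=B$ is connected.

Let $F$ be the function field of a family of pairs $(C,D)$ with $\mu>0$, \'etale over its image in moduli. Then $T=\operatorname{Der}(F)$ embeds in $\coh^1(T_C(-D))$. The surface $S$ is birational to $(C'\times E_0)/\mu_6$, where $j(E_0)=0$. Apply \S\ref{su:iso} to $H=(\coh^1(C')\otimes\coh^1(E_0))^{\mu_6}$. Under $\operatorname{Aut}(E_0)$ it splits as $H_\chi\oplus H_{\bar\chi}$, with Hodge numbers $(a,a',0)$ and $(0,a',a)$, where $a+a'=2g-2+\deg D$. The maps $\mathrm C^{-1}$ exchange the two characters. Hence
\[
\dim W+\dim\Lambda_\chi=\dim M_\chi=a+\dim\Lambda_{\bar\chi},\qquad \dim\Lambda_\chi+\dim\Lambda_{\bar\chi}\le a',
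\]
and so $\dim\Lambda_\chi\le(a+a')/2\le3n+g-1$.

Take $0\ne\omega\in W$. Cup product with $\omega$ maps $T$ into $\Lambda_\chi$, since $M$ is horizontal. On $\coh^1(T_C(-D))$ it is induced by a non-zero map of line bundles. So it is onto $\gr^1H_\chi$, with kernel of dimension $a+g-1$. Therefore $\dim T\le4n+3g-3$. All these bounds are at most $5n+g-2$.
\end{proof}

\section{The tangent space for separable $j$-invariants}\label{s:tangent}

\subsection{A slice}\label{su:slice}
Let $Y$ be a component of $\cZ\cap\Ms$ and $x$ a general closed point of $Y$. Let $R$ be the set of moving points, and put
\[
s=e(R),\qquad f=h-s,\qquad \gamma=\sum_{z\text{ frozen}}(e_z/2-\pi_z).
\]
By Lemma \ref{l:param}, each term of $\gamma$ is at least $\max(1/2,e_z/10)$.

In the germ of $Y$ at $x$, take a component of largest dimension of the locus where the deformation is trivial at all frozen points. Let $F$ be the fraction field of its reduced ring and $T=\operatorname{Der}(F)$. Then
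\begin{equation}\label{e:lower}
\dim T\ge\dim Y-f/2+\gamma .
\end{equation}
From now on $C$ and $S$ are the curve and the surface over $F$. The singularities of the Weierstrass surface lie over frozen points, so they are resolved over $F$.

At $z\in R$ there is a formal coordinate $u$ with $j=t_z+u^{e_z+1}$ and $t_z\in F$. By \eqref{e:prod}, $F=F^p(t_z:z\in R)$. We thus view $T$ as a subspace of $F^R$ through $v\mapsto(v_z)$, where $v_z=v(t_z)$.

Each $v\in T$ extends uniquely to a derivation $D_v$ of $F(C)$ killing $j$. As the generic fiber is pulled back from the moduli of elliptic curves, $D_v$ lifts to $S$. Let $\Lie_v$ be the Lie derivative along the lift. Both $D_v$ and its lift are regular away from $R$, where the family is formally trivial. At $z\in R$, choose a generator $\fe$ of $L$ pulled back from the moduli of elliptic curves. Then
\begin{equation}\label{e:local}
\begin{gathered}
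D_v=v-v_z\frac{\dd}{\dd j},\qquad \Lie_v=v+v_z\partial,\\
\partial(q\,\dd u\,\fe)=-\dd(q/j')\,\fe .
\end{gathered}
\end{equation}
Here $j'=\dd j/\dd u$, and $v$ acts on the coefficients of series in $u$. In particular, $D_v$ has a pole of order $e_z$ at $z$ if $v_z\ne0$.

\subsection{Forms of the second kind}
By a \emph{form} we mean a rational section of $L\otimes\Omega_C$ regular outside $R$. The forms below have poles of order at most $3$ in this chapter. In the next one their orders are absolutely bounded and $p$ is large. So all integrations involve denominators prime to $p$, and the classical formalism applies (compare \cite{Sch85,SB20}). We recall it.

Near $R$ let $\mathcal H\supset L$ be the relative $\coh^1_{\mathrm{dR}}$, with its connection and alternating pairing $(\,,)$. A form $\alpha$ is \emph{of the second kind} if at each $z\in R$ there is a formal section $\xi$ of $\mathcal H$, with a pole of order less than $p$, such that $\alpha-\nabla\xi$ is regular. The polar part of $\xi$ is unique, and the Mayer-Vietoris cocycle $(\alpha,\alpha-\nabla\xi,\xi)$ defines a class $[\alpha]\in H$. Taking $\xi$ to be a primitive to sufficient order, put $\langle\alpha,\beta\rangle_z=\Res_z(\xi,\beta)$. This local pairing is symmetric and satisfies the Leibniz rule for $\Lie_v$. With the appropriate sign for $(\,,)$,
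\begin{equation}\label{e:calculus}
\langle[\alpha],[\beta]\rangle=\sum_{z\in R}\langle\alpha,\beta\rangle_z,\qquad\nabla_v[\alpha]=[\Lie_v\alpha].
\end{equation}

The Kodaira-Spencer map $L^2\to\Omega_C$, $\fe^2\mapsto(\nabla\fe,\fe)$, is a constant multiple of $\kappa/\Delta$. It turns a product $\alpha\beta$ into a cubic differential $\Psi(\alpha,\beta)$. Put $m_z(\alpha,\beta)=\Res_z\bigl(\Psi(\alpha,\beta)/\dd j^2\bigr)$. This is a perfect pairing on the space $P_z$ of germs of regular forms modulo $u^{e_z}$.

\begin{lemma}\label{l:first}
If $\alpha$ and $\beta$ are regular at $z$, then
\[
\langle\alpha,\Lie_w\beta\rangle_z=0,\qquad\langle\Lie_v\alpha,\Lie_w\beta\rangle_z=v_zw_z\,m_z(\alpha,\beta).
\]
\end{lemma}
\begin{proof}
Write $\alpha=q\,\dd u\,\fe$ and $\beta=q_1\dd u\,\fe$. For regular $\xi$, integration by parts gives $\Res(\xi,\Lie_w\beta)=w_z\Res\bigl((q_1/j')(\nabla\xi,\fe)\bigr)$, because $\nabla\fe$ is divisible by $\dd j$. This proves the first formula. A primitive of $\Lie_v\alpha$ is $-v_z(q/j')\fe+\xi$, where $\xi$ is regular and $\nabla\xi=v(\alpha)+v_zq\,\dd u\,\nabla\fe/\dd j$. As $(\fe,\fe)=0$, the second formula follows.
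\end{proof}

\subsection{A first estimate}
By Proposition \ref{p:W}, $W\neq0$. Choose $\omega\in W$ of minimal order at every point of $R$, and put $\Psi=\Psi(\omega,\omega)$ and $m_z=m_z(\omega,\omega)$. As $M$ is horizontal and isotropic,
\begin{equation}\label{e:isotropic}
\sum_{z\in R}m_zv_zw_z=0\qquad(v,w\in T).
\end{equation}
Put $R_0=\{z\in R:\ord_z\omega\ge e_z\}$ and $T_0=T\cap F^{R_0}$. Let $\Sigma$ be the support of $T_0$ and $\nu=|\Sigma|$. Then $\dim T_0\le\nu\le e(R_0)\le d$. The map $v\mapsto(v_z\omega)_z$ embeds $T/T_0$ as an isotropic subspace of $\bigoplus_{z\in R\setminus R_0}P_z$. With \eqref{e:lower} this gives
\begin{equation}\label{e:upper}
\dim Y\le\frac h2-\gamma-\frac{e(R_0)}2+\nu\le\frac{h+d}2=h-\frac{9n}2 .
\end{equation}
Together with Propositions \ref{p:pure}, \ref{p:insep} and \ref{p:ex}, this proves Theorem \ref{t:main} (a).

Any polar parts are realized by a form, since $\coh^1(L\otimes\Omega_C)=0$. By Lemma \ref{l:first}, the polar parts of $\partial P_z$ therefore give an isometric embedding of $\bigoplus_zP_z$ in $\gr^1$. In particular, $v\mapsto\nabla_v\omega$ embeds $T/T_0$ in $\Lambda$.

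\section{The exact codimension}\label{s:exact}

To prove Theorem \ref{t:main} (b), we assume $\dim Y\ge h/2$ and derive a contradiction. By \eqref{e:lower} and \eqref{e:upper},
\begin{equation}\label{e:budget}
\dim T\ge s/2+\gamma,\qquad f\le10\gamma\le5\nu,\qquad e(R_0)\le2\nu .
\end{equation}
All implied constants are absolute, and $c$ is chosen last. Note that a term $O(\nu)$ is zero when $\nu=0$.

We shall use Castelnuovo's estimates. Let $X\subset\PP^r$, $r\ge3$, be a non-degenerate integral curve of degree $\delta<p(r-1)$. No projection of $X$ from a point is inseparable, so $X$ is not strange. Hence its general hyperplane section is in linearly general position \cite[Lemma 1.1]{Rat87}. Castelnuovo's argument then gives, for the space $U$ of linear forms on $X$ and the span $U^2$ of their products,
\begin{equation}\label{e:cast}
p_a(X)\le\frac{\delta^2}{r-1},\qquad\dim U^2\ge r+1+\min(\delta,2r-1).
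\end{equation}

\subsection{The degenerate directions}

\begin{lemma}\label{l:prim}
The functions $j$ and $\Psi/\dd j^3$ generate $\bar F(C)$.
\end{lemma}
\begin{proof}
Otherwise $j$ and $\Psi$ descend along a map $\pi\colon C\to C'$ of degree at least $2$. For $y\in\pi(R)$, let $e_y$ and $m_y$ be the sums of the $e_z$ and $m_z$ over $R\cap\pi^{-1}(y)$. The $t_z$ are equal on this set. So \eqref{e:isotropic} gives $\dim T\le\sum_yc_y$, where $c_y=1/2$ if $m_y\neq0$ and $c_y=1$ otherwise.

Suppose $\pi^{-1}(y)$ contains no frozen point and no zero of $\omega$. At each of its points $\pi$ is tame, $j$ has ramification index $e_z+1$, and $\ord_z\Psi+3=e_z+3$. Both numbers are multiples of the ramification index of $\pi$, by factors depending only on $y$. Hence $e_z$ and this index are constant on the fiber, and the index divides $2$. The fiber lies in $R$ and its $m_z$ are equal. If it has at least two points, it follows that $c_y\le e_y/4$. If it has one point, then $\deg\pi=2$, and there are at most $2g+2$ such fibers.

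In general $c_y\le e_y/4+3/4$, and $c_y\le e_y/4+1/2$ if $\omega$ has no zero in the fiber. Thus $\dim T\le s/4+\gamma+3d/4+g+1$. By \eqref{e:budget}, $s\le3d+4g+4$ and $h\le8d+4g+4$. This is false for $n\ge9g$.
\end{proof}

\begin{lemma}\label{l:nu}
At $z\in\Sigma$, every $\beta\in W+\Lie_T\omega$ is regular, and $\beta/(\dd j\,\fe)$ is congruent modulo $u^p$ to a series in $u^{e_z+1}$. Moreover $\nu=O(n/p)$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the ring of series all of whose derivatives with respect to $j$ are regular. It lies in $F[[u^{e_z+1}]]+u^pF[[u]]$, so it has codimension at least $(p-1)/2$ in $F[[u]]$. Let $\mathcal E$ be the space of germs $\beta$ with $\ord_z\partial^i\beta\ge\ord_z\omega$ for all $i\ge0$. It is stable under $\Lie_T$ by \eqref{e:local}. For $\beta\in\mathcal E$, both $\beta/(\dd j\,\fe)$ and $\beta/\omega$ lie in $\mathcal O$, the latter by the Leibniz rule.

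Take $v\in T_0$ with $v_z=1$. For $\beta\in W$, the form $\Lie_v\beta$ is regular everywhere and has class in $M$, so it lies in $W$. As $\partial=\Lie_v-v$ and these operators commute, $W\subset\mathcal E$. This proves the first assertion.

Map $C$ to projective space by $1$, $j$, $\Psi/\dd j^3$ and the functions $\Lie_w\omega/\omega$, $w\in T$. The map is birational by Lemma \ref{l:prim}, and its image has degree $O(n)$. The image spans a space of dimension at least $\dim T/T_0\ge(h-7d)/2\ge n+1$. All these functions lie in $\mathcal O$ at each point of $\Sigma$. So \eqref{e:cast} gives $\nu(p-1)/2\le p_a=O(n)$.
\end{proof}

Thus $(\nu+g)/n$ is as small as we please. Fix an integer $\ell$, to be taken as a large absolute constant. Let $\Theta$ be the space of forms regular outside $\Sigma$ whose polar part at each $z\in\Sigma$ is a combination of the $u^{-i(e_z+1)}\dd u\,\fe$ with $1\le i\le\ell$. These polar parts transform by a non-trivial character of the rotation group $\mu_{e_z+1}$ of the disc. Since $\mathcal H$ is pulled back from the $j$-line, their residues vanish, and the forms are of the second kind. Put
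\[
W^\flat=\{\eta\in\Theta:[\eta]\perp M\}\supset W .
\]

\begin{lemma}\label{l:flat}
The polar parts of $W^\flat$ form a space of dimension at least $(\ell-c_1)\nu$, with $c_1$ independent of $\ell$.
\end{lemma}
\begin{proof}
Let $\beta\in W+\Lie_T\omega$. It is invariant under rotation modulo $u^p$, by Lemma \ref{l:nu}. Hence
\begin{equation}\label{e:vanish}
\langle\eta,\beta\rangle_z=0\quad\text{for $z\in\Sigma$ and any $\eta$ with polar part at $z$ as above.}
\end{equation}
With Lemma \ref{l:first}, this shows that $\Theta$ is orthogonal to $W+\nabla_T\omega$. That space has codimension at most $h/2-\dim T/T_0=O(\nu)$ in $M\cap\Fil^1$. So orthogonality to $M\cap\Fil^1$ imposes $O(\nu)$ conditions on the polar part. As $\Fil^2$ is dual to $H/\Fil^1$, a form satisfying them can be made orthogonal to $M$ by adding a regular form.
\end{proof}

\subsection{Blocks}
Let $T'\subset T$ consist of the vectors vanishing on $R_0$. It is closed under brackets and has dimension at least $h/2-O(\nu)$. Products of subspaces of $F^R$ will be spans of coordinatewise products.

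Write $T'^2$ as a direct sum of subspaces with disjoint supports, as finely as possible. We call these supports \emph{blocks}. If $T_b$ is the projection of $T'$ to a block $b$, the corresponding summand is $T_b^2$. The linear Kneser theorem of \cite{MZ15} states that $\dim V_1V_2\ge\dim V_1+\dim V_2-1$ whenever $V_1V_2\subset F^b$ has full support and is indecomposable. Hence
\[
\dim T_b^2\ge2\dim T_b-1 .
\]
By \eqref{e:isotropic}, $(m_z)_{z\in b}$ is orthogonal to $T_b^2$. So a block with one point $z$ has $m_z=0$, and therefore $e_z=2$. Any other block has $T_b^2\ne F^b$, so $2\dim T_b\le|b|$. In all cases $2\dim T_b\le e(b)$.

Call $b$ \emph{exact} if equality holds. An exact block is either a single point, or consists of points with $e_z=1$ and has $T_b^2=(m_z)^\perp$. An exact block with two points is a \emph{pair}. Let $\delta_0$ be the codimension of $T'$ in $\bigoplus_bT_b$. Then
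\[
\delta_0+\sum_b\Bigl(\frac{e(b)}2-\dim T_b\Bigr)+\frac12\Bigl(h-\sum_be(b)\Bigr)=\frac h2-\dim T'=O(\nu),
\]
and all terms are non-negative. In particular, the non-exact blocks number $O(\nu)$, they contain $O(\nu)$ points with $e_z=2$, and their spaces $T_b^2\subset F^b$ have total codimension $O(\nu)$.

If $\nu=0$, then $f=0$, all blocks are exact, $T=\bigoplus_bT_b$ and $\dim\Lambda=h/2$. By \eqref{e:ident}, all singular fibers are then of type $\mathrm I_1$. So Lemma \ref{l:parity} gives
\begin{equation}\label{e:two}
\nu=0\ \Longrightarrow\ \dim W\ge2 .
\end{equation}

\begin{lemma}\label{l:flex}
Let $\alpha\in W^\flat$. Alternatively, let $\nu=0$ and $\alpha\in\Lie_{T_{b_0}}\omega$, and disregard the block $b_0$.
\begin{enumerate}
\item[(i)] For every exact block $b$ there is $c_b\in F$ such that $\alpha\equiv c_b\omega$ modulo $u^{e_z}$ at each $z\in b$.
\item[(ii)] For all but at most $3\delta_0$ exact blocks with $|b|\ge4$, the coefficient of $u^2\dd u\,\fe$ in $\alpha-c_b\omega$ vanishes at each $z\in b$.
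\end{enumerate}
\end{lemma}
\begin{proof}
Let $v,v',w\in T'$, vanishing on $b_0$ in the second case. Since $M^\perp$ is horizontal, $\Lie_v\alpha$ and $\Lie_v\Lie_{v'}\alpha$ are orthogonal to $\Lie_w\omega$. The poles of $\alpha$ contribute nothing to these pairings, by \eqref{e:vanish} or Lemma \ref{l:first}. The first orthogonality therefore says
\begin{equation}\label{e:perp}
(m_z(\alpha,\omega))_{z\in b}\perp T_b^2\quad\text{for every block }b .
\end{equation}
This gives (i). For a one-point block, use that $\omega$ spans an isotropic line in the plane $P_z$.

For (ii), put $\Gamma(v,v',w)=\sum_{z\in b}\langle\Lie_v\Lie_{v'}\omega,\Lie_w\omega\rangle_z$. We know that $\sum_{z\in b}\langle\Lie_v\omega,\Lie_w\omega\rangle_z$ vanishes identically on $T'$. So $\Gamma$ is symmetric in $v,v'$ and antisymmetric in $v',w$, and hence zero. By the Leibniz rule, $c_b\omega$ then contributes nothing on $b$ to the second orthogonality.

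Let $q_z$ be the coefficient in (ii). By \eqref{e:local}, $\Lie_{v'}(\alpha-c_b\omega)$ is regular at $z$ with constant term $-v'_zq_z/2$. Let $T''\subset T'$ be the part supported on the exact blocks with $|b|\ge4$. Lemma \ref{l:first} gives
\[
\sum_z\lambda_zq_zv_zv'_zw_z=0\qquad(v,v',w\in T'')
\]
with constants $\lambda_z\ne0$. Since $T_b^2=(m_z)^\perp$ and $\dim T_b\ge2$, we have $T_b^3=F^b$. So on each of the, say, $N$ blocks where (ii) fails, there is a vector of $T_b$ on which this cubic form is non-zero.

These vectors span a space $F^N$ on which the form is diagonal. It meets $T''$ in codimension at most $\delta_0$, so the intersection contains a vector with at least $N-\delta_0$ non-zero coordinates. Contracting with it gives a bilinear form of rank at least $N-\delta_0$ with an isotropic subspace of codimension at most $\delta_0$. Hence $N\le3\delta_0$.
\end{proof}

\begin{definition}
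A \emph{net} is a three-dimensional space of forms $\cN\ni\omega$ with non-zero Wronskian, together with a set $\fB$ of exact blocks on which every element of $\cN$ satisfies \textup{(i)} and, when $|b|\ge4$, \textup{(ii)}. Let $D'$ be the sum of $\dv\omega$ and the polar divisor of $\cN$, and put $d'=\deg D'$. A pair in $\fB$ is \emph{good} if, for general $\varphi\in\cN/\omega$, the differential $\dd\varphi$ is non-zero at both of its points.
\end{definition}

Let $P$ be the number of good pairs, and $e(\fB)=\sum_{b\in\fB}e(b)$. Then
\begin{equation}\label{e:wronski}
e(\fB)-2P\le3(d'+2g-2).
\end{equation}
Indeed, the right side is the degree of the Wronskian. By (ii), the vanishing orders of $\cN$ are at least $(0,1,3)$ at each point of a block with $|b|\ge4$. They are at least $(0,2,3)$ at a one-point block, and at some point of a pair that is not good.

\begin{lemma}\label{l:net}
If $\nu>0$, there is a net with $d'=d+O(\nu)$ and $e(\fB)\ge h-d-O(\nu)$. If $\nu=0$, there is a net with $d'=d+4$ and $e(\fB)=h-2$, containing a form with double poles on the omitted pair.
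\end{lemma}
\begin{proof}
Let $\nu>0$. By Lemma \ref{l:flat}, for large $\ell$ the space $W^\flat$ has three different pole orders at some point of $\Sigma$. So there are $\eta_1,\eta_2\in W^\flat$ such that $\omega,\eta_1,\eta_2$ have orders distinct modulo $p$ there. Their Wronskian is non-zero. Let $\fB$ be the set of exact blocks, omitting those where (ii) fails for $\eta_1$ or $\eta_2$.

By \eqref{e:perp}, the vanishing of $m_z(\eta,\omega)$ on all blocks outside $\fB$ imposes $O(\nu)$ conditions on $\eta\in W^\flat$, with a constant independent of $\ell$. For large $\ell$ some $\eta\ne0$ satisfies them. It vanishes at all points of these blocks with $e_z=1$, and it has at most $d+3\ell\nu$ zeros. This gives the bound on $e(\fB)$.

Let $\nu=0$. We claim that some $\varphi\in W/\omega$ has $\dd\varphi\ne0$. Suppose not, and use \eqref{e:two} to choose $\eta=\varphi\omega\in W$ with $\varphi$ non-constant. Let $0\ne v\in T_b$. By (i), $\Lie_v(\eta-c_b\omega)$ is regular, so it lies in $W$. Its quotient by $\omega$ is
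\[
D_v(\varphi-c_b)+(\varphi-c_b)\Lie_v\omega/\omega .
\]
As $D_v$ commutes with $\dd/\dd j$, we get $\dd(\Lie_v\omega/\omega)=0$. But this function has a pole of order $2$ or $3$. The claim follows.

Fix $\eta=\varphi\omega\in W$ with $\dd\varphi\ne0$. Since $\eta-c_b\omega$ vanishes on $b$, every block has $|b|\le d$. As $\dd\varphi$ has at most $2d+2g-2$ zeros, it is non-zero at a point $z$ of some block $b_0$. Choose $v\in T_{b_0}$ with $v_z\ne0$ and at most $|b_0|/2+1$ non-zero coordinates. The functions $1$, $\varphi-c_{b_0}$ and $\Lie_v\omega/\omega$ have orders $0$, $1$ and $-e_z-1$ at $z$. So $\omega,\eta,\Lie_v\omega$ span a net with $d'\le2d+2$, where $\fB$ consists of all the other blocks.

By \eqref{e:wronski}, the pairs contain at least $h-7d-6g-1$ points, which exceeds $2d+2g-2$. We may therefore repeat the construction with $b_0$ a pair.
\end{proof}

\subsection{An involution}
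Fix such a net and a general $\varphi\in\cN/\omega$. In both cases \eqref{e:wronski} gives
\begin{equation}\label{e:many}
P\ge3d+5-O(\nu+g).
\end{equation}
Let $G$ be the union of the good pairs and $T_G=T'\cap F^G$, so that $\dim T_G\ge P-\delta_0$. Put
\[
U=(\cN/\omega)^2+\{D_w\varphi:w\in T_G\}\subset\coh^0(2D'+G).
\]
By \eqref{e:local}, $D_w\varphi$ has a simple pole at $z\in G$ exactly when $w_z\ne0$. Hence $r=\dim U-1\ge P+4-O(\nu)$, and the polar divisor of $U$ has degree between $2P+8-O(\nu)$ and $2P+2d'$.

\begin{proposition}\label{p:inv}
The field $F(U)$ is the fixed field of an involution $\sigma$ of $C$. All but $O(\nu)$ of the good pairs are orbits of $\sigma$ lying in the support of $T_G$.
\end{proposition}
\begin{proof}
We first bound $\dim U^2$. Suppose $w\in T_G$ vanishes on $b\in\fB$. Then $D_w$ acts on coefficients there, so $\omega D_w\varphi$ again satisfies (i) on $b$. Hence, on a good pair, the Laurent expansions of $U$ up to the constant term are spanned by $1$ and one other element. The polar parts of $U^2$ along $G$ therefore span at most $2P$ dimensions.

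An element of $U^2$ without poles on $G$ lies in $\coh^0(4D')$. On each remaining block $b\in\fB$ it satisfies at least $e(b)/2$ conditions. Indeed, if $\omega$ has no zero on $b$, it is constant on the divisor $\sum_{z\in b}e_zz$. Otherwise $b$ is a single point of $D'$, at which it is regular. By \eqref{e:wronski} and Riemann-Roch, these conditions are independent. Thus
\[
\dim U^2\le2P+4d'+1-\tfrac12\bigl(e(\fB)-2P\bigr).
\]
If $F(U)=F(C)$, then \eqref{e:cast} gives $\dim U^2\ge3P+12-O(\nu)$, and so
\[
e(\fB)\le8d'-22+O(\nu).
\]
For $\nu>0$ this says $9n\le8n+O(\nu+g)$. For $\nu=0$ it says $n\le7g-1$. Both are false.

So $F(U)$ is a proper subfield. Its index is at most $(2P+2d')/r$, which is less than $3$ by \eqref{e:many}. This defines $\sigma$.

The poles of $D_w\varphi$ lie in $G$ or among the poles of the invariant function $\varphi$. So $\sigma$ permutes the support of $T_G$. It fixes no point of it, because the poles there are simple. The coordinates $w_z$ and $w_{\sigma z}$ have the same kernel on $T_G$. If $z$ and $\sigma z$ lie in different pairs, this is a linear relation between those pairs. As $\dim T_G\ge P-\delta_0$, at most $2\delta_0$ pairs occur in such relations or lie outside the support.
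\end{proof}

Call these orbits \emph{$\sigma$-pairs}.

\begin{lemma}\label{l:anti}
The involution $\sigma$ commutes with $D_v$ for $v\in T_G$ and $v\in T_0$, and for all $v\in T$ if $\nu=0$. Moreover $\sigma^*\Psi=-\Psi$.
\end{lemma}
\begin{proof}
For $v\in T_G$, the derivation $D_v$ maps the separating function $\varphi$ into $F(U)$. So it preserves $F(U)$ and commutes with $\sigma$. Now let $v\in T_0$, or let $\nu=0$ and $v\in T_b$. The vector field $D_v-\sigma D_v\sigma$ has at most $2d+2$ poles. It vanishes on every $\sigma$-pair outside the support of $v$. So it is zero by \eqref{e:many}.

Put $\rho=\sigma^*\Psi/\Psi$. Let $z$ belong to a $\sigma$-pair, and choose $w\in T_G$ with $w_z\ne0$ supported on at most $\delta_0+1$ pairs. The number $m_zw_z^2$ is the residue of $\Psi$ times the square of the polar part of $D_w$. Since $D_w$ is invariant and the pair is isotropic, $\rho(z)=-1$.

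Put $\phi=\Lie_w\omega/\omega$. Then $\Lie_w\Psi=2\phi\Psi$, so $D_w\rho=2(\sigma^*\phi-\phi)\rho$. On the $\sigma$-pairs outside the support of $w$, the function $D_w\rho$ has value $w(-1)=0$. But $\sigma^*\phi-\phi$ has at most $2d+8(\delta_0+1)$ poles. It is therefore zero, by \eqref{e:many} and $d\ge1$. Thus $D_w\rho=0$.

Suppose $\rho+1\ne0$. Its order at $z$ is positive, and it is divisible by $p$ by \eqref{e:local}. This holds on all $\sigma$-pairs, whereas $\deg\rho=O(n)$. For large $p$ this contradicts \eqref{e:many}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t:main} \textup{(b)}]
By Lemma \ref{l:anti}, the divisor
\[
\dv\Psi=2\dv\omega+\dv\kappa-\dv\Delta
\]
is invariant under $\sigma$, and it has even multiplicity at fixed points.

Suppose $\nu>0$. For $\eta\in W^\flat$, the function $\eta/\omega$ has degree at most $d+O(\nu)$ and takes equal values on each $\sigma$-pair. So it is invariant, by \eqref{e:many}. The polar divisor $\sum_{z\in\Sigma}e_zz$ of $D_v$, for general $v\in T_0$, is invariant too.

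Let $z\in\Sigma$. If $\sigma z\ne z$, then $\omega$ has the same order at $z$ and $\sigma z$, so the polar part of $\eta$ at $z$ determines that at $\sigma z$. If $\sigma z=z$, then $e_z=2$, and only pole orders of one parity among $3,6,\dots,3\ell$ can occur. So the polar parts of $W^\flat$ span at most $(\ell+1)\nu/2$ dimensions. For $\ell>2c_1+1$ this contradicts Lemma \ref{l:flat}.

Suppose $\nu=0$. Then $\dv\kappa$ is the polar divisor of a general $D_v$, so it is invariant. As $\dv\Delta$ is reduced, $\dv\Delta$ and $\dv\omega$ are invariant as well. Hence $\sigma^*L\cong L$, and under such an isomorphism $\sigma$ multiplies $\kappa$ and $\Delta$ by constants. Over $\bar F$, rescale the isomorphism so that the two constants agree. At the $12n$ zeros of $\Delta$, \eqref{e:ident} gives
\[
A=-\frac1{108}\Bigl(\frac{\dd\Delta}\kappa\Bigr)^2,\qquad B=\frac A{27}\cdot\frac{\dd\Delta}\kappa .
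\]
Since $A$ and $B$ have degrees $4n$ and $6n$, they are invariant. So $\sigma$ lifts to an automorphism $\iota$ of $S$ preserving the zero section. We have $\iota^*\omega=\zeta\omega$, with $\zeta^2=-1$ because $\sigma^*\Psi=-\Psi$. Thus $\iota^2=[-1]$ and $H=H_\zeta\oplus H_{-\zeta}$.

The functions in $W/\omega$ are invariant, as above. So are the functions $\Lie_v\omega/\omega=\Lie_v\Psi/2\Psi$. Hence
\[
M\cap\Fil^1=W+\nabla_T\omega\subset H_\zeta .
\]
It follows that $M_{-\zeta}$ embeds in $\gr^0H_{-\zeta}$. Its image is a proper subspace, being orthogonal to $\omega$. If $p\equiv1\pmod4$, this is impossible because $M_{-\zeta}$ contains $\mathrm C^{-1}(\gr^0H_{-\zeta})$. If $p\equiv3\pmod4$, it is impossible because $M_{-\zeta}$ surjects onto $\mathrm C^{-1}\Lambda$, of dimension $h/2>a$.

Therefore $\dim Y\le h/2-1=5n+g-2$. Propositions \ref{p:pure}, \ref{p:insep} and \ref{p:ex} complete the proof.
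\end{proof}

\section{Examples}\label{s:ex}

\subsection{Base changes of a Kummer surface}

\begin{proposition}\label{p:ex}
For every $C/k$ and every $n\ge2g+2$, there is a point of $\cZ\cap\Ms$ over $C$.
\end{proposition}
\begin{proof}
Let $\lambda$ be the Legendre parameter of a supersingular elliptic curve. The Kummer surface of its square is birational to
\[
y^2=t(tx-1)(tx-\lambda)(x-1)(x-\lambda).
\]
Over $k(t)$ this is the elliptic curve
\[
y^2=x\bigl(x-\lambda t(t-1)^2\bigr)\bigl(x-t(\lambda t-1)(t-\lambda)\bigr).
\]
Its Legendre invariant has degree $2$, so $\dd j\ne0$. Its additive fibers are of type $\mathrm I_2^*$, at $t=0$ and $t=\infty$. All slopes of the surface are $1$, so $\mu=1$.

Positivity of $\mu$ persists under finite separable base change. Indeed, it means that the $p$-Selmer group over the $\Z_p$-extension is infinite \cite[Lemma 2.1.1]{LLSTT}, and restriction has finite kernel.

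For $m\ge g+1$, a general effective divisor of degree $m$ on $C$ is the polar divisor of a separating function $t$. After subtracting a constant, $t$ has simple zeros, and the pullback has $n=2m$. For $m\ge g+2$ the same works for a general divisor with one double point. The fiber there becomes multiplicative, and $n=2m-1$.
\end{proof}

\begin{remark}
Some condition relating $n$ to $g$ is needed in Theorem \ref{t:main} (b). Pulling this surface back to hyperelliptic curves gives a family with $n=4$ and $\mu>0$ of dimension at least $2g-1$. For large $g$ this exceeds $5n+g-2$. We do not know whether the condition $p\ge c$ can be weakened to $p>3$.
\end{remark}

\end{document}
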